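\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\Int}{\operatorname{int}}

\title[Codimension one collapse of Alexandrov spaces]
{Codimension one collapse of Alexandrov spaces with a lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that closed $n$-dimensional Alexandrov spaces converging, under a lower
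curvature bound, to a compact space of dimension $n-1$ are generalized Seifert
fiber spaces over the limit. There is no restriction on $n$, or on the
singularities or the boundary of the limit.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper describes the topology of closed Alexandrov spaces, of any dimension,
which collapse to a space of one dimension less.

Let $\mathcal A^n(D)$ be the class of $n$-dimensional Alexandrov spaces with
curvature $\ge-1$ and diameter $\le D$ which are closed, that is, compact and
without boundary. This class is precompact in the Gromov--Hausdorff topology,
which leads to the following question (see \cite[Problem 1.1]{MY1}).

\begin{problem}\label{prob}
If $M_i\in\mathcal A^n(D)$ converge to $X$, how is $M_i$ built from $X$ for large $i$?
\end{problem}

In general dimension the known answers are these. If $\dim X=n$, then $M_i$ is
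homeomorphic to $X$ by Perelman's stability theorem \cite{Per1,Kap}. If $X$ is
almost regular, then $M_i$ is a fiber bundle over $X$. This was proved by
Yamaguchi \cite{Y1} for Riemannian manifolds, and for Alexandrov spaces by
Fujioka \cite{Fu1} under a volume condition, which Jiang and Yao \cite{JY} have
recently removed. Fujioka \cite{Fu3} also treated manifolds collapsing to spaces
with isolated mild singularities. For more singular limits there are results on
homotopy and cohomology \cite{Per3,Fu2}.

Arbitrary limits have been handled in low dimensions. Shioya and Yamaguchi
\cite{SY} classified collapsing Riemannian three-manifolds, and Yamaguchi
\cite{Y2} treated orientable Riemannian four-manifolds. Mitsuishi and Yamaguchi
solved Problem \ref{prob} for $n=3$ in \cite{MY1}, and allowed boundary in
\cite{MY2}. The central results of \cite{MY1}, Theorems 1.3 and 1.5 and Corollary
1.6, say that $M_i^3$ is a singular circle fibration over a limit surface. We
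prove this in every dimension. To our knowledge the result is new for Alexandrov
spaces when $n\ge4$, and even for Riemannian manifolds when $n\ge5$.

\subsection{Main results}
Let $O(2)$ act on $S^1=\R/\Z$ by isometries, and let $O(1)$ be the stabilizer of
$0$. Singular fibers arise in two ways.

\begin{example}
(a) Let a finite group $G\subset O(2)$ act isometrically on an Alexandrov space
$Z$. Then $(\e S^1\times Z)/G$ collapses to $Z/G$ as $\e\to0$. The fibers are
circles and intervals. The space $M_{\rm pt}$ of \cite{MY1} is the case where
$G=O(1)$ acts on $\R^2$ by $\pm1$.

(b) The cones $\mathbb C^2/\Z_i$ collapse to $\mathbb C^2/S^1$, where the groups
act by scalars. The fiber over the vertex is a point, although the limit has no
boundary. This cannot happen for $n=3$.
\end{example}

\begin{definition}\label{def:seifert}
A map $f:M\to X$ is a \emph{generalized Seifert fibration} if there are a locally
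compact metrizable $O(2)$-space $W$ and homeomorphisms
\[
M\approx W/O(1),\qquad X\approx W/O(2)
\]
which turn $f$ into the natural projection. We require that free orbits be dense
and that every isotropy group be finite or equal to $O(2)$.
\end{definition}

Thus a branched double cover of $M$ carries a circle action. The fiber over $x$
is $S^1/G$, where $G$ is the isotropy group over $x$. It is a circle, an interval
or a point. Below, $K(\Lambda)$ is the open cone over $\Lambda$, and $\Sigma_x$ is
the space of directions at $x$.

\begin{theorem}\label{main}
Let $n\ge2$, and let $M_i\in\mathcal A^n(D)$ converge to a space $X$ of dimension
$n-1$, possibly with boundary. Then for large $i$ there is a generalized Seifert
fibration $f_i:M_i\to X$ which is an $\e_i$-approximation, with $\e_i\to0$, and
has the following properties.
\begin{enumerate}
\item For every closed subgroup $H\subset O(2)$, the points over which the
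isotropy group contains a conjugate of $H$ form an extremal subset of $X$.
\item Every $x\in X$ has a neighborhood $K(\Sigma_x)$ over which $f_i$ has one of
two forms. If the isotropy group $G$ over $x$ is finite, it is the projection
\[
(S^1\times K(\Lambda))/G\to K(\Lambda)/G,\qquad \Lambda/G\approx\Sigma_x .
\]
Otherwise it is the cone over a generalized Seifert fibration with base $\Sigma_x$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{equiv}
Suppose moreover that a finite group $\G$ acts isometrically on $M_i$ and $X$, and
that the convergence is equivariant. Then $f_i$ can be chosen equivariant, with
the action of $\G$ lifted to an action on $W$ commuting with $O(2)$.
\end{theorem}

\begin{corollary}\label{cor:bundle}
If, in Theorem \ref{main}, $X$ has no proper extremal subset, then $M_i$ is a
circle bundle over $X$ for large $i$.
\end{corollary}

\begin{corollary}\label{cor:manifold}
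If, in Theorem \ref{main}, the $M_i$ are topological manifolds, then for large $i$
either $M_i$ or a double cover of $M_i$ admits an effective continuous circle
action. If $H^1(M_i;\Z_2)=0$, then $M_i$ admits such an action with orbit space $X$.
\end{corollary}

\begin{corollary}\label{cor:boundary}
Let compact $n$-dimensional Alexandrov spaces $M_i$ with boundary and with
curvature $\ge-1$ converge to a compact space $X$ of dimension $n-1$. Then for
large $i$ there is an $\e_i$-approximation $M_i\to X$, $\e_i\to0$, which is the
quotient of a generalized Seifert fibration of the double of $M_i$ by the
reflection.
\end{corollary}

These statements concern topological structures, and they say nothing about
collapse of higher codimension.

We now outline the paper. Section \ref{sec:prelim} collects the background.
Section \ref{sec:glue} proves a gluing theorem for local fibrations whose constants
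do not depend on the topology of the total spaces. In Section \ref{sec:model} we
define a closed set $E\subset X$, which will be the locus of point fibers. Away from
$E$, at the scale of its fibers, $M_i$ looks like $(S^1\times Z)/G$. In Section
\ref{sec:noE} we construct the fibers at that scale, and identify the space of
fibers with $X\setminus E$ by induction on scales. Section \ref{sec:E} shows that
$E$ is extremal.

Near $E$ we use downward induction on the number $k$ of Euclidean factors. Section
\ref{sec:cone} shows that, over a cone $\R^k\times K(L)$ with vertex in $E$, the
space $M_i$ is itself a product of $\R^k$ and a cone. The soul theorem used for
this purpose when $n=3$ is not available in general. We replace it by applying the
induction hypothesis to an auxiliary collapsing sequence of doubles. For this
reason Theorem \ref{equiv} is needed in the proof of Theorem \ref{main}. The proofs
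are completed in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
We refer to \cite{BGP,Pet1} for Alexandrov geometry. We write $d_A$ for the
distance from $A$, and $\Uparrow_x^A$ for the set of directions of shortest paths
from $x$ to $A$. In a cone, $|y|$ is the radial coordinate and $K_t=\{|y|\le t\}$.
The set of manifold points of $M$ is $M^\circ$. If $\partial M=\emptyset$, its
complement has codimension at least three.

We fix a nonprincipal ultrafilter on the indices. Limits, the symbol $o(1)$ and
the words ``almost all $i$'' refer to it, and assertions about the $i$-th term are
meant for almost all $i$. Two devices are used throughout.
\begin{itemize}
\item[(D)] If a construction can be made with error $<\e$ for each fixed $\e>0$,
then it can be made with error $o(1)$, by letting $\e\to0$ slowly.
\item[(U)] Suppose that for each $i$ we have a family of problems indexed by
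$\alpha$. If they can be solved with error $o(1)$ along every sequence $\alpha_i$,
then they can be solved with error $o(1)$ uniformly in $\alpha$. Indeed, take an
almost worst $\alpha_i$.
\end{itemize}

A \emph{$\G$-space} is an Alexandrov space with an isometric action, possibly not
effective, of a finite group $\G$. In pointed limits we follow the whole orbit of
the base point. A limit may thus have finitely many components, permuted
transitively; one can then work in one component with its stabilizer. Unless we say
that $\G$ is ignored, sets and functions are invariant, maps are equivariant, and
$B(x,r)$ is the open ball about the orbit $\G x$.

A closed set $S$ is \emph{extremal} if, for $q\notin S$, every local minimum point
of $d_q|_S$ is critical for $d_q$. We use the following facts \cite{PP,Pet1}. The
condition is local, and is equivalent to invariance under gradient flows. It passes
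to finite unions, to limits, and to images in quotients by finite groups. The fixed
set of a subgroup of $\G$ has extremal image in the quotient by $\G$. Extremal
subsets of $\R^k\times K(L)$ have the form $\R^k\times K(L')$ with $L'$ extremal,
or are empty.

A $\G$-space may be given finitely many \emph{marked sets}: closed invariant sets
with extremal images in the quotient by $\G$. Homeomorphisms and product structures
are then required to respect them.

\subsection{Morse theory and stability}
An \emph{admissible function} is a constant plus a positive linear combination of
distance functions from closed invariant sets, considered away from those sets. For
$f=\sum a_\alpha d_{A_\alpha}$ and $g=\sum b_\beta d_{B_\beta}$ put
$\langle df,dg\rangle_x=\sum a_\alpha b_\beta
\cos\angle(\Uparrow_x^{A_\alpha},\Uparrow_x^{B_\beta})$. A map $(f^1,\dots,f^k)$
with admissible components is \emph{regular} at $x$ if
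$\langle df^j,df^l\rangle_x<0$ for $j\ne l$ and some direction increases every
$f^j$. We also allow composition with an affine automorphism of $\R^k$. If spaces
and defining sets converge, then regularity at a limit point implies regularity at
nearby points of the approximating spaces.

\begin{theorem}\label{perelman}
The following hold for $\G$-spaces with marked sets, and locally for open subsets
of locally Alexandrov spaces.
\begin{enumerate}
\item A regular map $F$ is a product projection near each orbit. If it is proper
over a box in $\R^k$, it is a trivial bundle there. If $F$ is regular and proper on
$\{\rho\le c\}$ and $(F,\rho)$ is regular along $\{\rho=c\}$, the same holds for
the pair $(\{\rho\le c\},\{\rho=c\})$.
\item Let $Y_i\to Y$ without collapse, together with marked sets and admissible
maps $F_i\to F$, where $F$ is regular on a compact set $A$. Then there are open
embeddings $\theta_i$ of a neighborhood of $A$ into $Y_i$, $o(1)$-close to the
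given approximations, with $F_i\circ\theta_i=F$.
\item Each point $p$ has a neighborhood $\G_p$-homeomorphic to $K(\Sigma_p)$, in
which the marked sets are cones.
\end{enumerate}
\end{theorem}

For trivial $\G$ these are Perelman's fibration and parametrized stability theorems
\cite{Per1,Per2}, in the relative form of \cite{PP} and \cite[\S\S7, 9]{Kap}. See
\cite{HS} for several extremal subsets, and \cite{Sie} for the passage from local
products to bundles of pairs. For finite $\G$ one applies them to the quotient, with
the fixed sets of subgroups marked as well, and lifts the result. Product structures
lift by the next theorem, and stability homeomorphisms lift as in
\cite[Theorem A]{Har}.

\begin{theorem}[Palais; see {\cite[II.7]{Br}}]\label{palais}
Let a compact Lie group act on a locally compact separable metrizable space $W$
with orbit space $B\times I$, where $I$ is an interval. If the orbit type is
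constant on each $\{b\}\times I$, then $W$ is equivariantly homeomorphic over
$B\times I$ to a product $W_0\times I$.
\end{theorem}

We also need an equivariant form of Kwun's uniqueness of cone neighborhoods
\cite{Kw}.

\begin{lemma}\label{kwun}
Let $V=V_0\cup(\Lambda\times[0,\infty))$ be a compact space $V_0$ with a collar
attached along a closed subset $\Lambda$. Suppose that $V_0$ lies in an open set
$O\subset V$ homeomorphic to an open cone with vertex in $\Int V_0$. Then
$V\approx K(\Lambda)$ by a homeomorphism preserving the product structure near the
end.
\end{lemma}

\begin{proof}
Put $V_t=V_0\cup(\Lambda\times[0,t])$. After reparametrizing, the closed cones in
$O$ satisfy $K_1\subset V_0$ and $V_1\subset K_c$ for some $c>1$. Let $\alpha$ be a
radial homeomorphism of $O$ with compact support which is multiplication by $c$ on
$K_1$. Take $R>1$ such that $V_R$ contains its support. Let $\beta$ be a
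homeomorphism of $V$ which is the identity on $V_0$ and the shift by $R$ on
$\Lambda\times[1,\infty)$.

Then $T=\beta\alpha$ is the shift on $\Lambda\times[R,\infty)$. Also
$T^{-1}(V_{R+1})\subset K_1$, and $T^{-1}$ is division by $c$ on $K_1$. Hence the
inclusion of $\Lambda\times[R,\infty)$ extends to a homeomorphism from
$\Lambda\times\R$ to the complement of the vertex which conjugates the shift to $T$.
The end $-\infty$ tends to the vertex.
\end{proof}

\subsection{Seifert structures}
A \emph{Seifert structure} on a locally compact metrizable space $N$ is an
$O(2)$-invariant set $W$ of loops $w:S^1\to N$ with two properties: embedded loops
are dense in $W$, and $w\mapsto w(0)$ induces a homeomorphism $W/O(1)\to N$. The
images of the loops are the \emph{fibers}; they partition $N$. A set is
\emph{saturated} if it is a union of fibers. Structures on two open sets whose
intersection is saturated for both, and which agree on it, glue together.

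If $\G$ acts on $N$ we require $W$ to be invariant, so that $O(2)\times\G$ acts on
it. A \emph{Seifert map over $V$} is a Seifert structure together with a
homeomorphism $W/O(2)\to V$. We denote it by the induced map $f:N\to V$, which is a
generalized Seifert fibration. Two Seifert maps \emph{agree over} a set if they
have the same loops over each of its points.

\subsection{Branched covers}
For the orientation cover the next lemma is due to Harvey and Searle \cite{HS}. The
proof follows the pattern of Perelman's doubling theorem \cite{Per1}. We ignore
$\G$ in this subsection.

\begin{lemma}\label{branched}
Let $U$ be open in an Alexandrov space without boundary of curvature $\ge\kappa$.
Let $N\to U$ be obtained from a double cover of $U^\circ$ by completing the lifted
length metric over $U$. Then $N$ has curvature $\ge\kappa$ locally.
\end{lemma}

\begin{proof}
Let $S\subset U$ be the closed set of points near which the cover is nontrivial; we
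also view it in $N$. Off $S$ the projection is a local isometry. In any product
chart from Theorem \ref{perelman}(1), $S$ is a product. Hence $S$ is extremal. It is
empty in dimension at most two, and we use induction on the dimension.

Let $z\in S$. The cover induces a connected branched double cover
$\tilde\Sigma\to\Sigma_z$, with branch set $\Sigma_zS$. By induction and
globalization, $\tilde\Sigma$ has curvature $\ge1$. Near $z$ the function $d_z$ on
$N$ is pulled back from $U$. So geodesics from $z$ project to geodesics, and have
directions in $\tilde\Sigma$. We measure angles at $z$ in $\tilde\Sigma$.

We claim that hinges $[zx],[zy]$ satisfy the comparison inequality. Join the
corresponding points of the $\kappa$-cone over $\tilde\Sigma$ by a shortest path.
Project this path to the $\kappa$-cone over $\Sigma_z$, and apply the gradient
exponential map, which is $1$-Lipschitz \cite[\S3]{Pet1}. If the resulting path
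meets $S$, we can choose its lift to join $x$ to $y$. If it misses $S$, so do the
radial curves from $z$ to its points, except at $z$, since gradient curves never
leave $S$. Sliding the path towards $z$ along these curves shows again that its lift
joins $x$ to $y$. This proves the claim. In particular, a geodesic through $z$ has
opposite directions in $\tilde\Sigma$. So adjacent angles add up to $\pi$
everywhere in $N$.

By \cite[\S1]{Pet2} it remains to check the following: for every hinge $[yx],[yy']$
and every $\kappa'<\kappa$, we have $\tilde\angle_{\kappa'}xyy'\le\angle xyy'$ once
$y'$ is moved close enough to $y$. If $y\in S$, this is the claim. If $x\in S$, it
holds because $d_x$ descends to $U$. Suppose that $[xy]$ contains an interior point
$z\in S$. Then
\[
\tilde\angle xzy'+\tilde\angle yzy'\le\angle xzy'+\angle yzy'=\pi ,
\]
and Alexandrov's lemma gives
$\tilde\angle xyy'\le\tilde\angle zyy'\le\angle xyy'$. Finally, if $[xy]$ misses
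$S$, it is covered by domains of curvature $\ge\kappa$, and the inequality is proved
under this hypothesis in \cite[\S3]{Pet2}.
\end{proof}

\begin{definition}
Let $D_\infty$ be the infinite dihedral group. An \emph{unwinding} of $U$ is a
principal $D_\infty$-covering of $U^\circ$ whose monodromy near each point of $U$ is
finite, hence of order at most two. A loop in $U^\circ$ is \emph{essential} if its
monodromy has infinite order.
\end{definition}

By Alexander duality, a double cover given off a closed set of codimension at least
three extends over the manifold points of that set. So an unwinding need only be
given off such a set. By Lemma \ref{branched}, the completion of an unwinding has
locally the same lower curvature bound as $U$.

\subsection{Collapsing sequences and frames}
A \emph{collapsing sequence} is a sequence of complete pointed $n$-dimensional
$\G$-spaces $M_i$, without boundary and of curvature $\ge-1$, converging to an
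$(n-1)$-dimensional $\G$-space $X$. We fix approximations $\pi_i:M_i\to X$, which
need only be almost equivariant. A \emph{blow-up} is a limit of $(r_i^{-1}M_i,x_i)$
with $r_i\to0$ and $x_i$ converging in $X$.

Every construction takes place over a compact part of $X$. Contracting along
geodesics to $x_i$ and using angle comparison, we find $\nu>0$ for this part such
that
\begin{equation}\label{nu}
\mathcal H^{n-1}(B(o,1))\ge\nu\quad\text{in the asymptotic cone of every blow-up.}
\end{equation}

\begin{definition}
A \emph{$k$-frame} on an open set $U\subset X$ is a regular map $F:U\to\R^k$,
together with admissible maps $F_i\to F$ on $M_i$, with the following properties. At
each $x\in U$, $d_xF$ is the projection onto an isometric factor $\R^k$ of $T_xX$.
The differential of each distance function occurring in $F$ is a linear function of
$d_xF$, independent of $x$.
\end{definition}

By angle comparison and the splitting theorem, each of these distance functions
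becomes affine in a blow-up at a point of $U$. The angles between their gradients
are unchanged, since the angles between the directions and their opposites can only
increase. So the blow-up splits as $\R^k\times Y$, and $(F_i-F_i(x_i))/r_i$
converges to the projection. The same holds for blow-ups of $X$. On a bounded region
we may replace the defining sets by sublevel sets at bounded distance. Theorem
\ref{perelman}(2) then applies if the rescaled sequence does not collapse, and if it
collapses it inherits a $k$-frame. We write $v$ for the coordinate in $\R^k$.

\section{Deformation and gluing arguments}\label{sec:glue}

The first lemma is the torus trick of Edwards and Kirby \cite{EK}, in the conical
form of Siebenmann \cite{Sie}. We give the proof because we need it with no control
on the links.

Let $\Lambda_i$ be arbitrary compact metrizable spaces with $\G$-actions. Put
$P_i=\R^k\times\R^m\times K(\Lambda_i)$, with coordinates $(v,x,y)$. A sequence of
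open embeddings is \emph{thin} if it preserves $v$, moves $x$ by $o(1)$, and is the
identity outside a tube $|y|\le o(1)$.

\begin{lemma}\label{torus}
Let $A\subset V\subset\R^{k+m}$, with $A$ compact and $V$ open, and let
$\varphi_i:V\times K(\Lambda_i)\to P_i$ be thin. Then there are thin homeomorphisms
$\psi_i$ of $P_i$ equal to $\varphi_i$ over $A$. The support of $\psi_i$ projects
into a compact subset of $V$, within $o(1)$ of the projection of the support of
$\varphi_i$. Each set $\R^{k+m}\times K(\Lambda')$ preserved by $\varphi_i$ is
preserved by $\psi_i$.
\end{lemma}

\begin{proof}
We drop $i$ and write $\varphi_v$ for the map with $v$ fixed. Consider first a
handle $Q\times[-5,5]^{m-j}$, where $Q\subset\R^j$ is a cube centered at $0$. Suppose
that $\varphi_v$ is the identity near $\partial Q\times[-5,5]^{m-j}$, and extend it by
the identity in the $\R^j$-directions.

Let $t$ be one of the last $m-j$ coordinates, and let $T$ be the shift
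$t\mapsto t+4$. Let $\alpha$ be a homeomorphism of the $t$-line, supported in
$[-3.5,3.5]$ and equal to $T$ on $[-3,-1]$. The commutator
$\beta=(\varphi_v\alpha\varphi_v^{-1})\alpha^{-1}$ extends by the identity to all
$t$. It is thin, and $\beta T\varphi_vT^{-1}=\varphi_v$ near $t=2$. Use $\varphi_v$
on $0\le t\le2$ and $\beta T\varphi_vT^{-1}$ on $2\le t\le4$, and extend so as to
commute with $T$. Repeat this for each of the $m-j$ coordinates. We obtain a thin
homeomorphism $\hat\varphi_v$ of $\R^m\times K(\Lambda)$, supported over
$Q\times\R^{m-j}$ and equal to $\varphi_v$ near $Q\times\{0\}$.

Compress the cone $\R^m\times K(\Lambda)$ radially onto the interior of
$3Q\times[-4,4]^{m-j}\times K_1$, fixing the half-size set. Conjugate
$\hat\varphi_v$ by this compression. On the support of $\hat\varphi_v$, both $|y|$
and the displacement of $x$ are bounded. So the conjugate extends by the identity to
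a thin homeomorphism $\chi_v$. It is supported over the handle and equals
$\varphi_v$ near $Q\times\{0\}$. It depends continuously on $v$, and is the identity
if $\varphi_v$ is. For a continuous $\lambda:\R^k\to[0,1]$, the Alexander trick
$p\mapsto\lambda(v)\chi_v(p/\lambda(v))$ cuts it off in $v$.

Now take a cubical lattice in $\R^m$ of small mesh $s$, and put
$c_j=10(m+1)(m+2-j)s$. Suppose that $\varphi$ is the identity on a fixed
neighborhood of the part of $\R^k\times((j-1)\text{-skeleton})$ within distance
$c_j$ of $A$. Choose disjoint thin handles around slightly shrunken $j$-faces, and
apply the construction to each, with a cutoff supported in that region. Composing
$\varphi$ with the inverses of the resulting maps gives the same condition for
$j+1$. After $m+1$ steps $\varphi$ has become the identity over $A$, and the product
of the maps used is $\psi$. Its support is within $O(s)$ of $A$ and of the support of
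$\varphi$. Let $s\to0$ by (D). All auxiliary maps preserve the $\Lambda$-coordinate,
which gives equivariance and the last assertion.
\end{proof}

A \emph{labelled space} is a $\G$-space $X$ with marked sets $E$ and
$X_H\supset E$. Here $H$ runs over the conjugacy classes of finite subgroups of
$O(2)\times\G$. We require $X_H=E$ if $|H|>|\G|\omega/\nu$, where $\omega$ is the
volume of the unit ball of $\R^{n-1}$; so only finitely many classes matter. A
Seifert map over $V\subset X$ is \emph{compatible} if its fibers are points exactly
over $E$, and the isotropy group in $O(2)\times\G$ over $x\notin E$ contains a
conjugate of $H$ exactly when $x\in X_H$.

Let $\pi:N\to X$ be any map. A map $f$ from an open subset of $N$ onto an open set
$V\subset X$ is \emph{$\delta$-close to $\pi$} if $d(f,\pi)\le\delta$ and the domain
of $f$ contains every point whose $\pi$-image is at distance $>\delta$ from
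$X\setminus V$.

\begin{proposition}\label{ext}
Let $X=\R^k\times X'$ be a $\G$-space with marked sets, where $\G$ acts trivially on
$\R^k$. Let $A\subset V\subset X$, with $A$ compact and $V$ open. Let $f_i,g_i$ map
open subsets of spaces $N_i$ onto open sets containing $V$. Suppose that they are
$o(1)$-close to the same maps $\pi_i$ and have the same $\R^k$-component. Let $D_i$ be
the closure in $V$ of the set over which they disagree. Assume one of the following.
\begin{itemize}
\item[(a)] They are homeomorphisms, and $g_if_i^{-1}$ respects the marked sets.
\item[(b)] $X$ is labelled, they are compatible Seifert maps, and $D_i$ lies within
$o(1)$ of $E$.
\end{itemize}
Then $f_i$ can be changed, over a compact subset of $V$ lying within $o(1)$ of $D_i$,
to a map with the same properties which agrees with $g_i$ over $A$.
\end{proposition}

Case (a) is an equivariant form of Siebenmann's deformation theorem \cite{Sie}. With
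$f_i=\mathrm{id}$, it extends embeddings converging to the inclusion from compact
sets to all of $X$, with control on supports.

\begin{proof}
The assertion is topological. It is also local: to treat $A_1\cup A_2$, first obtain
agreement over a neighborhood of $A_1$ and then treat $A_2$. The second change occurs
only near the remaining disagreement, so it does not affect $A_1$.

We prove the assertion for $\R^k\times\R^m\times X'$, for all $m$, by induction on
$\dim X'$. By Theorem \ref{perelman}(3) we may assume that $X'=K(\Sigma)$,
$A=A_0\times K_1$ and $V=V_0\times K(\Sigma)$, with $V_0$ a box. The complement of the
axis $y=0$ is $\R^k\times\R^{m+1}\times\Sigma$, and it is empty if $\dim X'=0$. By
induction and (D), after shrinking $V_0$ and the cone, we may assume that $f_i$ and
$g_i$ agree over $|y|\ge\e_i$, where $\e_i\to0$. In case (a), apply Lemma \ref{torus}
to $g_if_i^{-1}$.

In case (b) there is nothing to do unless $E$ meets the chart, and then $E$ contains
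the axis. The orbit type is constant along $V_0$ and along rays, and the fibers over
the axis are points. By Theorem \ref{palais}, $f_i$ is therefore the product of
$V_0$ with a cone $K(\Lambda_i)\to K(\Sigma)$.

The structure of $g_i$ is also a product along rays. Choose a continuous
$\lambda_i:V_0\to[0,1]$ which is $1$ near the projection of $D_i$ and vanishes outside
an $o(1)$-neighborhood of it. Trivialize $g_i$ along rays by following the
trivialization of $f_i$ inwards to radius $\e_i\lambda_i$, and a fixed trivialization
of $g_i$ from there on. Comparing the radial trivializations of $f_i$ and $g_i$ gives
an embedding $\varphi_i$ with $f_i\varphi_i=g_i$, which carries loops to loops. It
extends over the axis, since the fibers there are points. In the coordinates
$V_0\times K(\Lambda_i)$ it is thin, and it is the identity where $\lambda_i=0$. Let
$\psi_i$ be given by Lemma \ref{torus}. The required map is $f_i\psi_i$, with the
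structure pulled back by $\psi_i$.
\end{proof}

Let $\mathcal M$ be the class of pointed labelled spaces $\R^k\times X'$ of dimension
$n-1$ and curvature $\ge0$ in which every ball of radius $r$ has volume at least
$\nu r^{n-1}$. This class is compact under convergence of spaces, actions and labels.

Next let $X$ be the limit of a collapsing sequence, with a frame $F$ and labels on an
open set $U$. Suppose we are given a space $N$ with a $\G$-action, maps $\pi:N\to X$
and $F_N:N\to\R^k$, and a Seifert structure $W$ on an open subset of $N$. A
\emph{$\delta$-chart} is a compatible Seifert map $f$, defined on an open subset of
$N$ and $\delta$-close to $\pi$, such that $F\circ f=F_N$ and the loops over points at
distance $\ge\delta$ from $E$ belong to $W$.

\begin{proposition}[Gluing]\label{glue}
There is $\e_0=\e_0(n,\nu,\G)\in(0,1/2)$ with the following property. For each compact
$K_0\subset U$ there is $r_0>0$, independent of $N,\pi,F_N,W$, such that if $r<r_0$,
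$K\subset K_0$ is compact, and there is an $\e_0r$-chart over $B(x,10r)$ for each $x$
in a maximal $r$-separated set of orbits in $K$, then there is an $r$-chart over a
neighborhood of $K$.
\end{proposition}

\begin{proof}
Otherwise take a sequence of counterexamples with $\e_0\to0$, and rescale so that
$r=1$. We can take the original radii so small that, by Theorem \ref{perelman}(2),
every ball $B(x,20)$ with $x\in K$ is identified with a domain in a member of
$\mathcal M$ by a homeomorphism which is an $o(1)$-approximation and respects $F$ and
the labels. Along any sequence of centers we may use a single member of $\mathcal M$,
by compactness and stability.

Color the centers with a bounded number $c$ of colors so that the balls $B(x,10)$ of
one color are disjoint. Put $R_j=3-j/c$. We construct $o(1)$-charts $f$ over the union
$P_j$ of the balls $B(x,R_j)$ of colors at most $j$. For $j=c$ this is a
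contradiction.

Let $f$ be given over $P_{j-1}$, and let $g$ be the chart over a ball $B(x,10)$ of
color $j$. Let $P'\subset P_{j-1}$ be the union of the earlier balls with radius
$R_j$. The intersection $\overline{P'}\cap\overline B(x,R_j)$ has a definite
neighborhood over which both charts are defined. By (U) we may work in a fixed member
of $\mathcal M$, with a fixed compact neighborhood $A$ of this intersection.

For fixed $\e>0$, both charts use loops of $W$ near $A\setminus B(E,\e)$. So $fg^{-1}$
is an embedding there, which respects labels and $v$ and converges to the inclusion.
Extend it by Proposition \ref{ext}(a), and compose $g$ with the extension. By (D), $f$
and $g$ now agree over $A$ outside an $o(1)$-neighborhood of $E$. By Proposition
\ref{ext}(b) we can change $g$ within $o(1)$ of $E$ so that it agrees with $f$ over a
smaller fixed neighborhood of the intersection. Then $f$ over $P'$ and the maps $g$
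over the balls $B(x,R_j)$ glue to an $o(1)$-chart over $P_j$.
\end{proof}

\section{Local models and unwindings}\label{sec:model}

\begin{definition}
A \emph{model} is a space $Y=(S^1\times Z)/G$ of the following kind. The circle has
length one. The space $Z$ has dimension $n-1$, curvature $\ge0$ and no boundary. The
finite group $G\subset O(2)$ acts effectively and isometrically on $Z$, and the fixed
set in $Z$ of each reflection of $G$ has codimension at least two. Balls of radius $r$
in $Z/G$ have volume at least $\nu r^{n-1}$.
\end{definition}

The loops $\theta\mapsto[g\theta,z]$, $g\in O(2)$, form the \emph{standard structure}
$W_Y=O(2)\times_GZ$. The end points of its interval fibers form a set of codimension
at least three, around which a double cover branches. So they are not manifold points.

\begin{lemma}\label{model}
\begin{enumerate}
\item The standard structure depends only on the metric of $Y$. If $Y$ is a $\G$-space
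whose components are models, then $W_Y=(O(2)\times\G)\times_{\hat G}Z$ for a finite
subgroup $\hat G\subset O(2)\times\G$ acting isometrically on $Z$.
\item A pointed limit $Y$ of such spaces $Y_i$ is again such a space. The embeddings of
Theorem \ref{perelman}(2) can be chosen to preserve the standard structures, and a
given factor $\R^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A closed geodesic in $Y$ lifts to $S^1\times Z$ and projects to a bounded complete
local geodesic in $Z$, or to a point. In the first case all Busemann functions are
constant along it. Then all rays from its points are perpendicular to it, which
contradicts the volume growth. So closed geodesics lie in fibers, and $W_Y$ is the
closure of the set of prime closed geodesics of length one.

It follows that $\G$ acts on $W_Y$. It preserves the length metric pulled back by
$w\mapsto w(0)$, and commutes with $O(2)$. Hence it permutes the copies of $Z$
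orthogonal to the circle orbits. Let $\hat G$ be the stabilizer of one copy.

(2) By the volume bound, $|\hat G_i|\le|\G|\omega/\nu$. So we may assume that
$\hat G_i$ is constant. Apply Theorem \ref{perelman}(2) to the pointed
$\hat G_i$-spaces $Z_i$. It also shows that effectiveness and the condition on fixed
sets pass to the limit.
\end{proof}

\begin{definition}
For a collapsing sequence, let $X\setminus E$ be the largest open set with the
following property: whenever $x_i$ converges to a point of this set, there are
$\ell_i\to0$ such that $(\ell_i^{-1}M_i,x_i)$ converges to a model.
\end{definition}

The scale $\ell_i$ is unique up to a factor $1+o(1)$. Indeed, the ratio of two such
scales is bounded by Bishop--Gromov, since models are $n$-dimensional and have volume
growth of order $n-1$. It tends to one by the description of closed geodesics above.
By (U) we can therefore choose invariant functions $\ell_i(x)>0$ which give the scale
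for all $x$ over compact subsets of $X\setminus E$. We have
$\ell_i(y)/\ell_i(x)=1+o(1)$ for $|xy|\le\ell_i(x)$. Hence $\ell_i$ is locally bounded
away from zero, and locally over $X\setminus E$
\begin{equation}\label{slow}
|\ell_i(x)-\ell_i(y)|\le o(1)\,(|xy|+\ell_i(x)).
\end{equation}

The next criterion uses limits of local covers, as in \cite{FY,SY,MY1}. We ignore $\G$
in it.

\begin{proposition}\label{criterion}
Let $p_i\to p$ and $r>0$. If $B(p_i,r)$ has an unwinding with an essential loop of
diameter $o(1)$ in $B(p_i,r/1000)$, then $p\notin E$.
\end{proposition}

\begin{proof}
Join the points of a fine subdivision of the loop to its base point. This writes it as
a product of loops of length $o(1)$. One of these, or a product of two of them, is
essential. Let $\tilde U_i$ be a component of the completed cover, and let
$\Delta_i\cong\Z$ or $D_\infty$ be its deck group. Some $\gamma_i\in\Delta_i$ of
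infinite order moves a lift $\tilde x_i$ of the base point by $o(1)$.

By Lemma \ref{branched}, $\tilde U_i$ has curvature $\ge-1$ locally. The limit of
$\gamma_i$ fixes a point, so it has powers arbitrarily close to the identity. By (D),
after passing to powers, $\gamma_i$ moves all of $B(\tilde x_i,r/10)$ by $o(1)$. Every
$\gamma_i$-orbit leaves this ball. Hence, in the limit, the orbit of each point near
the center contains at least $c/\e$ points of the ball that are $\e$-separated, for all
small $\e$. The orbit space has dimension $n-1$. So the limit has dimension $n$, and
these balls do not collapse.

Let $y_i\in B(p_i,r/1000)$ be arbitrary, with a lift $\tilde y_i$ near $\tilde x_i$.
Let $\lambda_i=o(1)$ be the least displacement of $\tilde y_i$ by elements of infinite
order. Take the limit $(\tilde Y,\Delta)$ of
$(\lambda_i^{-1}\tilde U_i,\tilde y_i,\Delta_i)$. The space $\tilde Y$ is nonnegatively
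curved, has no boundary, and has volume growth of order $n$. The translation subgroups
of $\Delta_i$ converge to a nontrivial abelian subgroup $\Delta^0$ of index at most
two. By the choice of $\lambda_i$, it is discrete and torsion free.

Write $\tilde Y=\R^j\times N$, where $N$ has no line. As in \cite{CG}, the isometry
group of $N$ is compact, because a pointed limit of $N$ with base points tending to
infinity contains a line. So $\Delta^0$ embeds discretely in the isometry group of
$\R^j$, and is free abelian of finite rank. An element $\gamma\ne1$ of $\Delta^0$ has an
axis in $\R^j$. Thus $\tilde Y=\R\times Z$ and $\gamma=(\text{translation},g)$, where
$g$ generates a group with compact closure $T$.

Each element of $T$ is approximated by a power of $g$, and the corresponding
translation disappears on blowing down. Hence the asymptotic cone of
$\tilde Y/\langle\gamma\rangle$ is that of $Z/T$. By \eqref{nu} it has dimension at
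least $n-1$, so $T$ is finite. Thus each element of $\Delta^0$ has a power which is a
pure translation. Two independent translations would again contradict \eqref{nu}.
Therefore $\Delta^0\cong\Z$.

Divide $\tilde Y=\R\times Z$ by the pure translations in $\Delta^0$. We obtain
$\tilde Y/\Delta=(\text{circle}\times Z)/G$, where the finite group $G$ acts faithfully
on the circle and its nontrivial rotations act nontrivially on $Z$. Involutions in
$\Delta_i$ have fixed sets of codimension at least three. By Theorem
\ref{perelman}(2), so do their limits. Hence $\tilde Y/\Delta$ is a model, up to scale.
\end{proof}

\section{The case that there are no point fibers}\label{sec:noE}

In this section we fix a collapsing sequence with a frame on $U$, and work over
$U\setminus E$. All homeomorphisms preserve the frame coordinates.

\subsection{Construction of the fibers}
A sequence of Seifert structures $W_i$ on open subsets of $M_i$ is \emph{fine over} an
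open set $O\subset U\setminus E$ if the following holds whenever $x_i\to x\in O$. Let
$Y$ be the limit of $(\ell_i(x_i)^{-1}M_i,x_i)$. Then, on each bounded saturated open
set of $Y$, there are embeddings as in Theorem \ref{perelman}(2) carrying $W_Y$ to
$W_i$.

In the next lemma, a sequence of embeddings is \emph{small} if it converges to the
inclusion, and ``near'' refers to a neighborhood independent of $i$.

\begin{lemma}\label{local}
Let $A,B$ be compact saturated subsets of a model $Y$, and let $W_i$ be Seifert
structures defined near $A\cup B$. Suppose that $W_i=W_Y$ near $A$, and that small
embeddings carry $W_Y$ to $W_i$ near each fiber in $B$. Then there are small
homeomorphisms of $Y$, supported in a given neighborhood of $B$ and equal to the
identity near $A$, which carry $W_Y$ to $W_i$ near $B$.
\end{lemma}

\begin{proof}
First, a small embedding preserving $W_Y$, defined near a compact saturated set, agrees
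near that set with a small automorphism of $(Y,W_Y)$. Indeed, on
$(O(2)\times\G)\times_{\hat G}Z$ it has the form
\[
[g,z]\mapsto[gR_{u(z)},h(z)],
\]
where $R_u$ is rotation by $u$, $h$ is a small $\hat G$-equivariant embedding, and
$u=o(1)$ is a real function on which $\hat G$ acts by the sign character of $O(2)$.
Extend $h$ by Proposition \ref{ext}(a), and multiply $u$ by an invariant cutoff.

Now suppose that small embeddings $\varphi$ and $\psi$ carry $W_Y$ to $W_i$ near compact
saturated sets $A_1$ and $A_2$. Extend $\psi^{-1}\varphi$ from $A_1\cap A_2$ to a small
automorphism $\theta$. Then $\varphi$ and $\psi\theta$ glue near $A_1\cup A_2$. Starting
with the identity near $A$, we reach $A\cup B$ in finitely many such steps. Extend the
result by Proposition \ref{ext}(a).
\end{proof}

\begin{proposition}\label{fine}
There are structures which are fine over $U\setminus E$. If $W_i$ and $W_i'$ are fine
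over $O$ and $K\subset O$ is compact, then there are homeomorphisms of $M_i$, supported
over $O$ and moving each $x$ by $o(1)\ell_i(x)$, which carry $W_i$ to $W_i'$ over $K$.
\end{proposition}

\begin{proof}
Over a compact set choose a maximal family of orbits $\G x_\alpha$ whose mutual
distances are at least the smaller of the two values of $\ell_i$. By Theorem
\ref{perelman}(2) and (U), each has a chart from a large domain in a model, which is an
$o(1)$-approximation at scale $\ell_i(x_\alpha)$. Let $B_\alpha(R)$ be the image of the
union of the fibers over the closed $R$-ball in $Z/G$. The sets $B_\alpha(2)$ cover the
region. By \eqref{slow}, we can color the indices with a bounded number $c$ of colors so
that the sets $B_\alpha(10)$ of one color are disjoint.

Put $R_j=3-j/c$, and let $P_j$ be the union of the sets $B_\alpha(R_j)$ of colors at most
$j$. Suppose that we have a structure near $P_{j-1}$ which, in every blow-up at scale
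$\ell_i$, is locally the image of the standard one under small embeddings. For $\alpha$ of
color $j$, apply Lemma \ref{local} with $A=\emptyset$ and with $B$ the limit of
$P_{j-1}$, intersected with the limit of $B_\alpha(4)$. It changes the chart at
$x_\alpha$ by $o(1)$ so that its structure agrees with the given one on the overlap. By
(U) this can be done for all such $\alpha$. The structures then glue near $P_j$, and the
inductive condition persists by Lemma \ref{model}(2). After $c$ steps we have a fine
structure over the interior of the compact set. Exhaust $U\setminus E$ by (D).

For uniqueness, suppose that $W_i=W_i'$ near $P_{j-1}$. For $\alpha$ of color $j$, use a
chart in which $W_i$ is standard. Lemma \ref{local} gives a small homeomorphism supported
in $B_\alpha(4)$ which matches the structures near $B_\alpha(3)$ and is the identity near
$P_{j-1}$. Replace $W_i$ by its image, and continue.
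\end{proof}

\subsection{The labels}
Take a structure which is fine over $X\setminus E$ for the empty frame. Let $M_{i,H}$ be
the union of the fibers whose isotropy group in $O(2)\times\G$ contains a conjugate of
$H$. Define $X_H$ as the union of $E$ and the limit of $M_{i,H}$ in $X\setminus E$. By
Proposition \ref{fine}, any other fine structure, for any frame, gives the same sets where
it is defined.

\begin{lemma}\label{labels}
The image of $X_H$ in $X/\G$ satisfies the extremality condition at all points outside
$E/\G$.
\end{lemma}

\begin{proof}
Suppose that $p\notin E$ is a local minimum of $d_{\G q}$ on $X_H$ and is regular for
$d_{\G q}$. Moving $q$ towards $p$, we may assume that $\G p$ is the only nearest orbit.
Let $p_i\in M_{i,H}$ be nearest to $\G q_i$, where $q_i\to q$. Then $p_i\to p$.

Blow up at $p_i$ at scale $\ell_i(p_i)$. The normalized functions $d_{\G q_i}$ converge to
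an invariant concave function $b$ on a model. By regularity and angle comparison, $b$ has
positive derivative in some direction at the base point. It is constant on closed
geodesics, so it descends to $Z/\hat G$. There it is locally, up to a constant, the
distance from a sublevel set. The base point minimizes $b$ on the image of the union of the
fixed sets of those subgroups of $\hat G$ which are conjugate to $H$. This image is
extremal, a contradiction.
\end{proof}

\subsection{The space of fibers}
The next argument is an induction on scales in the spirit of Reifenberg's theorem; compare
\cite[Appendix 1]{CC}.

\begin{theorem}\label{noE}
Let $W_i$ be fine over $U\setminus E$, and let $K\subset U\setminus E$ be compact. Then
there are compatible Seifert maps $f_i$ over a fixed neighborhood of $K$, with structure
$W_i$, which are $o(1)$-close to $\pi_i$ and satisfy $F\circ f_i=F_i$.
\end{theorem}

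\begin{proof}
Let $\e_1>0$. Call $(x,r)$, with $x\in M_i$, \emph{good} if $W_i$ restricts to a compatible
Seifert map onto an open subset of some member of $\mathcal M$, with two properties. It is
a pointed $\e_1$-approximation on the ball of radius $1/\e_1$ in $(r^{-1}M_i,x)$, and its
$\R^k$-component is $(F_i-F_i(x))/r$. We claim that, for a small $\e_1=\e_1(n,\nu,\G)$:
\begin{itemize}
\item[$(*)$] If $s_i\to0$ slowly enough and $(x,s_i)$ is good for all $x$ over a
neighborhood of $K$, then the theorem holds for $K$.
\end{itemize}
Take $s_i$ so that the errors in the convergence of spaces, frames and labels are
$o(s_i)$. The member of $\mathcal M$ belonging to $(x,s_i)$ is then $O(\e_1)$-close to
$(s_i^{-1}X,\pi_i(x))$, labels included. By compactness of $\mathcal M$ and Theorem
\ref{perelman}(2), their $20$-balls can be identified by an embedding which respects labels
and frames, and whose error tends to zero with $\e_1$. For small $\e_1$ this gives
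$\e_0s_i$-charts over balls of radius $10s_i$. Proposition \ref{glue} proves $(*)$.

By fineness there is $R=R(\e_1)$ such that $(x_i,r_i)$ is good whenever
$r_i/\ell_i(x_i)$ is bounded and at least $R$: use the projection of the model to $Z/G$.

Suppose that the theorem fails. By $(*)$ there are bad pairs $(x_i,r_i)$ over a compact
neighborhood of $K$, with $R\ell_i(x_i)\le r_i\to0$. If there is a bad pair $(x',r')$ with
\[
|x_ix'|\le10r_i/\e_1,\qquad R\ell_i(x')\le r'\le r_i/2,
\]
replace $(x_i,r_i)$ by it, and repeat. The total displacement is $o(1)$. The process stops,
since $\ell_i$ is bounded below on compact sets. For the final pairs,
$r_i/\ell_i(x_i)\to\infty$.

By Bishop--Gromov and \eqref{nu}, $(r_i^{-1}M_i,x_i)$ is a collapsing sequence. By
\eqref{slow}, its set $E$ is empty and $W_i$ is fine for it. By Lemma \ref{labels}, its
limit belongs to $\mathcal M$. The stopping condition gives the hypothesis of $(*)$ for the
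ball of radius $2/\e_1$ in this limit. Hence $(x_i,r_i)$ is good, a contradiction.
\end{proof}

\begin{corollary}\label{converse}
Ignore $\G$. If $p_i\to p\notin E$, then for some $r>0$ the ball $B(p_i,r)$ has an
unwinding with an essential loop in $B(x,2\ell_i(x))$ for every $x\in B(p_i,r/2)$.
\end{corollary}

\begin{proof}
Consider $f_i$ over a fixed conical neighborhood of $p$. By the slice theorem
\cite[II.5]{Br} and Theorem \ref{palais}, its total space is
$(S^1\times K(\Lambda))/G$. This is the quotient of $\R\times K(\Lambda)$ by $\Z$ or
$D_\infty$, branched only at end points of interval fibers. We obtain an unwinding in which
the generic fibers are essential. By fineness, there are generic fibers in
$M_i^\circ\cap B(x,2\ell_i(x))$.
\end{proof}

\section{The locus of point fibers}\label{sec:E}

\begin{lemma}\label{tangent}
Let $p_i\to p\in X$ and $r_j\to0$. For each $j$ there is a set $I_j$ containing almost all
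$i$ with the following property. For any choice of $i(j)\in I_j$, the spaces
$(r_j^{-1}M_{i(j)},p_{i(j)})$ form a collapsing sequence with limit $T_pX$, whose sets $E'$
and $X_H'$ are the limits of $r_j^{-1}E$ and $r_j^{-1}X_H$. A given frame near $p$ induces
a frame for this sequence, and a given fine structure remains fine over $T_pX\setminus E'$.
\end{lemma}

\begin{proof}
Choose $I_j$ so that, near $p$, the errors in the convergence of spaces and frames are below
$r_j/j$. Outside $B(E,r_j/j)$, require the same of the labels and of $\ell_i$, and require
the charts of the fine structure to be $1/j$-approximations on balls of radius $j$. By Lemma
\ref{model}(2), everything follows except the inclusion $\lim r_j^{-1}E\subset E'$.

Let $P_j$ be a finite $(r_j/j)$-net in $E\cap\overline B(p,1)$, and choose $q_i\to q$ for
each $q\in P_j$. By Proposition \ref{criterion} and (D) there is $\eta_j>0$ such that, for
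almost all $i$, no unwinding of $B(q_i,r_j/j)$ has an essential loop in $B(q_i,\eta_j)$.
Require this of $I_j$, and also that $j\,(\operatorname{vol}B(p_i,2))^{1/n}<\eta_j$.

Suppose that points of $P_j$ converge, after rescaling, to a point outside $E'$. Corollary
\ref{converse} for the new sequence gives unwindings of these balls with essential loops
within $2\ell$ of the centers, where $\ell$ is the model scale measured in $M_{i(j)}$. Balls
of radius $\ell$ there have volume at least $c\ell^n$. So $2\ell<\eta_j$ for almost all $j$,
a contradiction.
\end{proof}

\begin{proposition}\label{extremal}
The set $E$ is extremal. Hence $X$, with $E$ and the sets $X_H$, is a labelled space.
\end{proposition}

\begin{proof}
We ignore $\G$. Suppose that $p\in E$ is a local minimum of $d_q|_E$ and is regular for
$d_q$. By Lemma \ref{tangent} we may replace $X$ by $T_pX=K(L)$. The vertex lies in $E$.
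There are $\xi,\eta\in L$ with $|\xi\eta|>\pi/2$ such that no point of $E$ makes an angle
less than $\pi/2$ with $\xi$.

Let $\zeta\in L$ be farthest from $\eta$. It is critical for $d_\eta$, so
$\cos|\eta\xi|\ge\cos|\eta\zeta|\cos|\zeta\xi|$. Hence $|\zeta\xi|<\pi/2$, and the unit
vector $\zeta$ is not in $E$. No $\zeta'\in L$ with $0<|\zeta\zeta'|<\pi/2$ is critical for
$d_\zeta$ in $L$, since otherwise
\[
\cos|\zeta\eta|\ge\cos|\zeta\zeta'|\cos|\zeta'\eta|
\ge\cos|\zeta\zeta'|\cos|\zeta\eta|>\cos|\zeta\eta| .
\]
It follows that $d_\zeta$ is regular on $K(L)\setminus\{\zeta\}$. At the vertex use $\eta$.
At $t\zeta'$ use a radial direction, unless $t=\cos|\zeta\zeta'|$, in which case use a
direction along $L$.

Let $\zeta_i\to\zeta$. By Theorem \ref{perelman}(1), a ball about $\zeta_i$ of any fixed
large radius embeds in a ball of any fixed small radius, by a map which is the identity on a
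still smaller fixed ball. Pull back the unwinding of Corollary \ref{converse}. Proposition
\ref{criterion} now says that the vertex is not in $E$, a contradiction. The last assertion
follows from Lemma \ref{labels}.
\end{proof}

\section{The case that $X$ is a cone}\label{sec:cone}

We shall prove the following statement by downward induction on $k\le n-1$.
\begin{quote}
$(S_k)$ \emph{For every finite group $\G$, every collapsing sequence with a $k$-frame on $U$,
and every compact $K\subset U$, there are compatible Seifert maps $f_i$ over a fixed
neighborhood $V$ of $K$ which are $o(1)$-close to $\pi_i$, satisfy $F\circ f_i=F_i$, and are
fine over $V\setminus E$.}
\end{quote}
Throughout this section $k\le n-2$, and we assume $(S_{k+1})$.

On bounded regions of $X=\R^k\times K(L)$ off the axis, a $k$-frame $F=v$ extends to a
$(k+1)$-frame $(F,\rho)$ with $\rho=|y|$. Indeed, the gradients $e_1,\dots,e_k$ of the
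admissible functions defining $F$ are linearly independent. Choose a unit vector
$e_0\in\R^k$ with $\langle e_0,e_j\rangle<0$ for all $j$. Let $B$ be a distant half-space with
$d_B=\langle e_0,v\rangle+\text{const}$. Add the admissible function
$d_{\text{axis}}+d_B$, and make an affine change of coordinates. When $k=0$, omit $d_B$. We
write $B_i\to B$ and $\rho_i\to\rho$ for the corresponding objects in $M_i$.

\subsection{A substitute for the soul theorem}

\begin{proposition}\label{soul}
Let $Y$ be a connected nonnegatively curved $\G$-space without boundary, of dimension
$d=n-k$, whose asymptotic cone has dimension at least $d-1$. Then one of the following holds.
\begin{enumerate}
\item There is a fixed point $c$ of $\G$ such that every compact set lies in a bounded open
set equivariantly homeomorphic to an open cone with vertex $c$.
\item $Y$ has an unwinding with an essential loop.
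\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a convex core of dimension at most one.}
Take rays from one point of $Y/\G$ whose ideal points are dense. Let $b_1,b_2,\dots$ be their
concave Busemann functions, pulled back to $Y$. Let $\Uparrow_j(x)$ be the set of directions
of rays from $x$ along which $b_j$ decreases at unit speed. Then
$d_xb_j=-\cos\angle(\Uparrow_j(x),\cdot)$. The angle between $\Uparrow_j(x)$ and
$\Uparrow_l(x)$ is at least the distance between the ideal points. Consequently:
\begin{itemize}
\item[$(\dagger)$] A subset of $\Sigma_x$ meeting every $\Uparrow_j(x)$ has no noncontracting
map into a compact Alexandrov space of dimension less than $d-2$.
\end{itemize}

Put $\Phi=\sum2^{-j}\phi(b_j)$, where $\phi(t)=t-\sqrt{1+t^2}$. The function $\phi$ is
negative, increasing and strictly concave. So $\Phi$ is concave and tends to $-\infty$ along
every ray. Its maximum set $C$ is compact, convex and invariant. By strict concavity of
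$\phi$, each $b_j$ is constant on $C$. At a regular point of $C$, all the sets $\Uparrow_j$
are therefore perpendicular to $C$. By $(\dagger)$, $\dim C\le1$.

Suppose that $z$ is critical for $d_C$, or for $d_c$ with $c\in C$. For each $j$, some geodesic
from $z$ to a point of $C$ makes an angle at most $\pi/2$ with $\Uparrow_j(z)$. By concavity,
$b_j(C)\le b_j(z)$. Hence $z\in C$. In particular $d_C$ makes $Y\setminus C$ a product. So it
suffices to find an open cone containing $C$ with vertex in $C$, or an unwinding of a
neighborhood of $C$ with essential loops arbitrarily near $C$.

If $C$ is a point, (1) holds. If $C$ is a circle, it is a retract of a neighborhood, and (2)
holds. Assume from now on that $C$ is a segment $[aa']$. For $c\in C$, only $a$ and $a'$ can be
critical points of $d_c$ other than $c$.

\emph{Step 2: the ends.}
Let $\Sigma=\Sigma_a$, let $\xi\in\Sigma$ be the direction of $C$, and let $\G_0$ be the
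stabilizer of $a$. Call $a$ \emph{removable} if some point of $\Sigma$ is at distance
$>\pi/2$ from $\xi$, or if $\Sigma\setminus\{\xi\}$ is $\G_0$-equivariantly an open cone. Call
$a$ \emph{branched} if $\Sigma^\circ$ has a nontrivial double cover which is trivial near
$\xi$. We claim that $a$ is removable or branched.

If $d=2$, then $\Sigma$ is a circle and $a$ is removable. So assume that $d\ge3$ and
$d_\xi\le\pi/2$ on $\Sigma$. The convex set $A=\{d_\xi=\pi/2\}$ contains every
$\Uparrow_j(a)$, and it has a noncontracting map to $\Sigma_\xi\Sigma$. By $(\dagger)$,
$\dim A=d-2$.

The function $d_\xi$ is regular on $\Sigma\setminus(A\cup\{\xi\})$. Indeed, a critical point
$\eta$ would satisfy $d(\eta,A)\ge\pi/2$ by comparison, and then the whole segment
$[\xi\eta]$ would. Let $\mu$ be its midpoint. Then $d_ab_j(\mu)\ge0$ for all $j$. Since $a$
maximizes $\Phi$, all these derivatives vanish. So each $\Uparrow_j(a)$ contains a point at
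distance $\pi/2$ from $\mu$. Geodesics from $\mu$ to these points are perpendicular to
$[\xi\eta]$. Their directions give a noncontracting map into a space of dimension $d-3$,
contrary to $(\dagger)$.

On $\R^k\times K(\Sigma)$ the function $\beta=\langle\xi,y\rangle$ is convex and nonnegative.
As $t\to0$, the doubles of the convex sets $\{\beta\le t\}$ form a collapsing sequence with
limit $\R^k\times K(A)$. The group is $\G_0\times\langle\iota\rangle$, where $\iota$ is the
reflection of the double. It acts trivially on the limit. Apply $(S_{k+1})$ with the frame
$(v,|y|)$, and restrict to $v=0$, $|y|=1$. For some small $t$ we obtain a compatible Seifert
map
\[
f:P\to A,\qquad P=\text{the double of } Q=\{\eta\in\Sigma:\cos|\xi\eta|\le t\}.
\]
Let $W$ be its structure, and write $E$ for its locus of point fibers. Each fiber is
$\iota$-invariant, and so meets $\partial Q=\operatorname{Fix}\iota$.

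Consider a model $(S^1\times Z)/G$ of this sequence. Since $\iota$ preserves every fiber, it
lifts to $(\tau,\mathrm{id}_Z)$. Here $\tau$ commutes with $G$, because $G$ is effective on $Z$.
It is a reflection, because $\iota\ne\mathrm{id}$ has a fixed point in every fiber. Up to a set
of codimension two, the preimage of $\operatorname{Fix}\iota$ is
$\operatorname{Fix}\tau\times Z$. The group $G$ preserves the preimage of each half of the
double. Hence it preserves each arc of $S^1\setminus\operatorname{Fix}\tau$, and
$G\subset\{1,-\tau\}$.

This determines the isotropy groups over $A\setminus E$. By the slice theorem, $f|_Q$ has there
the local form
\begin{equation}\label{arc}
([-1,1]\times S)/G\to S/G,\qquad G\subset\{\pm1\},
\end{equation}
with $\partial Q$ corresponding to $\{\pm1\}\times S$.

We next show that $E=\partial A$. The spaces $Z/G$ just found have no boundary, since $-\tau$ is
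a reflection. So $\partial A\subset E$. Conversely let $q\in E$, with fiber
$\{z\}\subset\partial Q$. The fibers of $f|_Q$ are arcs or points. By the Vietoris--Begle
theorem,
\[
H^*(A,A\setminus\{q\};\Z_2)\cong H^*(Q,Q\setminus\{z\};\Z_2).
\]
The right side vanishes because $\partial Q$ is collared. The left side is nonzero at interior
points of $A$, since closed Alexandrov spaces have a $\Z_2$-fundamental class \cite{GP}. So
$q\in\partial A$.

Suppose that $\partial A=\emptyset$. Then $\{w\in W:w(0)\in Q\}\to Q$ is a double cover, branched
only at nonmanifold points. It is trivial over $\partial Q$, where a loop either enters or leaves
$Q$. Extend it trivially over the connected ball $\Sigma\setminus\Int Q$. A generic arc in
\eqref{arc}, closed up through this ball, has nontrivial monodromy. So $a$ is branched.

Suppose that $\partial A\ne\emptyset$. The function $\sin d_{\partial A}$ is strictly concave on
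$\Int A$ \cite{Per1}. So $d_{\partial A}$ is regular on $\Int A$ except at its unique maximum
point. By Theorem \ref{perelman}(1), $\Int A$ is an open cone, equivariantly and with its labels.
Let $\tilde A\subset W$ consist of the loops over $\Int A$ which start at the midpoint of their
half in $Q$. By \eqref{arc},
\[
\Int Q\approx\bigl((-1,1)\times\tilde A\bigr)/O(1),\qquad \tilde A/O(1)=\Int A .
\]
By Theorem \ref{palais}, $\tilde A$ is equivariantly one open cone, or two open cones exchanged
by $O(1)$. In both cases $\Int Q$ is a $\G_0$-equivariant open cone. By the regularity of
$d_\xi$, $\Sigma\setminus\{\xi\}\approx\Int Q$. So $a$ is removable, and the claim is proved.

\emph{Step 3: a removable end gives} (1).
If both ends are removable, let $c$ be the midpoint of $C$. If only $a$ is, let $c=a'$. In
either case $\G$ fixes $c$. By Step 1, $O=B(c,|ca|)$ is an equivariant open cone. It contains
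$C$ except for the removable ends. It suffices to push $C$ into $O$ by a homeomorphism supported
near those ends, since the preimage of $O$ is then a cone containing $C$. We describe the push
at $a$, and transport it by $\G$ if the ends are exchanged.

If $d_c$ is regular at $a$, decrease the coordinate $d_c$ in a product chart. Otherwise $\Sigma$
is a topological suspension with pole $\xi$. So $K(\Sigma)\approx\R\times K(\Lambda)$, with the
ray through $\xi$ corresponding to $[0,\infty)\times\{o\}$. Take a compactly supported equivariant
homeomorphism $\varphi$ which pushes this closed ray into the open ray, and hence into
$\{\beta>0\}$. In $(r^{-1}Y,a)$, as $r\to0$, the set $C$ converges to the ray and
$(d_c-|ca|)/r$ converges to $-\beta$. For small $r$, conjugating $\varphi$ by a stability
embedding gives the required push.

\emph{Step 4: two branched ends give} (2).
By stability, small neighborhoods $V_a$ and $V_{a'}$ of the ends carry nontrivial branched double
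covers. Each is trivial on a neighborhood of the part of $C$ outside a smaller ball about the end.
Let $V$ be a thin connected neighborhood of the part of $C$ outside these two smaller balls. Use
the two generating involutions of $D_\infty$ to induce principal $D_\infty$-coverings over
$V_a^\circ$ and $V_{a'}^\circ$. Glue them to the trivial one over $V^\circ$, using sheets of the
double covers. Both involutions are monodromies of loops arbitrarily near $C$. The product of two
such loops is essential.
\end{proof}

\subsection{The topology of a tube}
Now let $X=\R^k\times K(L)$ with the frame $F=v$. Assume that $\G$ fixes the vertex $o$ and that
$o\in E$. The proof of the next lemma adapts the rescaling argument of Yamaguchi
\cite{Y2,Y3} (see also \cite{SY}) to a level set of $F_i$.

\begin{lemma}\label{tube}
For every $\e>0$ and every box $J\subset\R^k$, the tube $\{F_i\in J,\ \rho_i\le\e\}$ is
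equivariantly homeomorphic over $J$ to $J\times K_1(\Lambda_i)$, with $\{\rho_i=\e\}$
corresponding to $J\times\Lambda_i$.
\end{lemma}

\begin{proof}
Rescale so that $\e=1$, and put $N_i=F_i^{-1}(0)$ in a large fixed ball. By Theorem
\ref{perelman}(1) the tube is a product over $J$, as a pair. So it suffices to show that
$N_i\cap\{\rho_i\le1\}$ is the closed cone over $N_i\cap\{\rho_i=1\}$.

Take a finite $1/100$-net in the unit sphere of $X/\G$, which has dimension $n-2$. For small
$\sigma>0$, the $1/100$-ball about its $\alpha$-th point contains a $\sigma$-separated set
$Q_\alpha$ which is larger than any $\sigma/2$-separated set in a space of curvature $\ge1$ and
dimension at most $n-3$. (For $n=2$, one point suffices.) The function
\[
u=\min_\alpha\frac1{|Q_\alpha|}\sum_{q\in Q_\alpha}d_{\G q}
\]
has a strict maximum at $o$ on a small closed ball. Lift it to $u_i$ on $M_i$, and let $p_i$
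maximize $u_i$ on the part of $N_i$ over that ball. Then $p_i\to o$. Put
\[
g_i=d_{\G p_i}+d_{B_i}-d_{B_i}(p_i).
\]
In $X$ and in every blow-up, $d_{B_i}$ becomes an affine function of $v$. Hence
$g_i=(1+o(1))\,d_{\G p_i}$ on $N_i$.

Let $\delta_i$ be the least number $\ge\operatorname{diam}\G p_i$ such that $(F_i,g_i)$ is regular
at all points of $N_i$ with $\delta_i<d_{\G p_i}\le1$. Since $X$ is a cone, $\delta_i\to0$. We claim
that $O_i=N_i\cap\{g_i<3/4\}$ is an open cone with vertex within $o(1)$ of $p_i$. The lemma then
follows from Lemma \ref{kwun}, applied to $N_i\cap\{\rho_i<1\}$ with the collar $1/2\le\rho_i<1$.

If $\delta_i=0$, the claim follows from Theorem \ref{perelman}(1). Otherwise let
$(\R^k\times Y,p)$ be the limit of $(\delta_i^{-1}M_i,p_i)$. The sets $N_i$ converge to $Y$. There
is a point $z\ne p$ in $Y$ which either lies in $\G p$ or is critical for $d_{\G p}$ in $Y$.
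Indeed, if $\delta_i>\operatorname{diam}\G p_i$, take the limit of nonregular points at distance
$\delta_i$. A direction in $Y$ increasing $d_{\G p}$ would make the limit of $(F_i,g_i)$ regular
there.

Let $b_q$ be the limit of $(d_{\G q_i}-d_{\G q_i}(p_i))/\delta_i$. It is concave and invariant, and
$b_q(p)=0$. In both cases $b_q(z)\ge0$, as in Step 1 above. So $b_q\ge0$ on $[pz]$. The limit of
$(u_i-u_i(p_i))/\delta_i$ has the form
\[
\min_\alpha\Bigl(c_\alpha+\frac1{|Q_\alpha|}\sum_{q\in Q_\alpha}b_q\Bigr),
\qquad c_\alpha\in[0,\infty],
\]
and it is nonpositive on $Y$. Evaluate it at the midpoint $m$ of $[pz]$. For some $\alpha$, all
$b_q$ with $q\in Q_\alpha$ vanish at $m$, and hence on $[pz]$. The rays from $m$ obtained as limits
of geodesics to $\G q_i$, $q\in Q_\alpha$, are thus perpendicular to $[pz]$. By comparison their
mutual angles are at least $\sigma/2$. The choice of $Q_\alpha$ forces $\dim(\R^k\times Y)=n$.

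By stability and \eqref{nu}, Proposition \ref{soul} applies to $Y$. By Theorem \ref{perelman}(2),
large domains of $Y$ embed in $N_i$. Also $g_i$ makes $N_i\cap\{2\delta_i\le g_i<3/4\}$ a product.
In case (1) of Proposition \ref{soul}, Lemma \ref{kwun} therefore proves the claim. In case (2),
$O_i$ has an unwinding with an essential loop of diameter $o(1)$ near $p_i$. By the product
structure over $J$, so does a ball of fixed radius about $p_i$. This contradicts $o\in E$, by
Proposition \ref{criterion}.
\end{proof}

\begin{proposition}\label{cone}
In this situation, let $W_i$ be fine over $X\setminus E$. Then for each $R$ there are
$o(1)$-charts over $B(o,R)$ with respect to $\pi_i$, $F_i$ and $W_i$.
\end{proposition}

\begin{proof}
Fix $\e>0$ and a large box $J$. Apply $(S_{k+1})$, with the frame $(F,\rho)$, to
$J\times\{\e\le|y|\le2R\}$. For each $v\in J$, the resulting map restricts to a Seifert map from
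$\{F_i=v,\ \rho_i=\e\}$ to $L$. By Lemma \ref{tube} we can extend it over the tube by taking the
cone for each $v$, with constant loops at the vertices.

By Proposition \ref{extremal}, all labels are products of $\R^k$ with cones, and $E$ contains the
axis. So the extension is compatible. It is $3\e$-close to $\pi_i$. By Proposition \ref{fine}, after
composing with a homeomorphism which preserves $F_i$ and moves points by $o(1)$, its loops over
$B(o,R)\setminus B(E,2\e)$ belong to $W_i$. Let $\e\to0$ by (D).
\end{proof}

\section{The general case}\label{sec:proof}

\begin{theorem}\label{Sk}
The statement $(S_k)$ holds for $0\le k\le n-1$.
\end{theorem}

\begin{proof}
Let $k=n-1$. Near a point of $U$ the map $F$ is a homeomorphism onto a box. So $F_i$ is a trivial
bundle over a smaller box, with compact one-dimensional fiber of diameter $o(1)$. Since $M_i$ is a
manifold off a set of codimension three, the components of the fiber are circles. These are
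essential for the obvious unwinding. By Proposition \ref{criterion}, $U\cap E=\emptyset$. So
Proposition \ref{fine} and Theorem \ref{noE} give $(S_{n-1})$.

Let $k<n-1$ and assume $(S_{k+1})$. Fix $W_i$ fine over $U\setminus E$, and compact sets
$K'\subset\Int K_0\subset K_0\subset U$ with $K\subset\Int K'$. Call $(x,r)$, with $x\in X$,
\emph{charted} if for almost all $i$ there is an $\e_0r$-chart over $B(x,10r)$ with respect to
$\pi_i,F_i,W_i$. By Proposition \ref{glue} and (D), it suffices to show that $(x,r)$ is charted for
all $x\in K'$ and all small $r$.

Suppose that $(x_0,r)$ is not charted, where $r<r_0$ and $B(x_0,40r)\subset K_0$. Apply Proposition
\ref{glue} at scale $\e_0r$. It uses only finitely many charts, so some $(x_1,\e_0r)$ with
$|x_0x_1|\le10r$ is not charted. Iterating, we find pairs $(x_j,s_j)$ which are not charted, with
$s_j=\e_0^jr$. They converge to a point $p\in U$, and $|x_jp|\le20s_j$. By Theorem \ref{noE},
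$p\in E$.

Choose $i(j)$ as in Lemma \ref{tangent}, for the scales $s_j$, among the indices for which the chart
over $B(x_j,10s_j)$ does not exist. Proposition \ref{cone} applies to the resulting sequence, with
limit $T_pX=\R^k\times K(L)$ and group $\G_p$. It gives $o(1)$-charts over $B(o,40)$. Compose them
with stability embeddings $B(o,40)\to s_j^{-1}X$ which respect $F$ and the labels, and transport them
by $\G$. We obtain $o(s_j)$-charts over $B(x_j,10s_j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{equiv}]
Apply $(S_0)$ with $K=X$. For almost all $i$ we obtain an equivariant generalized Seifert fibration
$f_i:M_i\to X$ which is $o(1)$-close to $\pi_i$. The sets in (1) are $E$ and the sets $X_H$ with
$H\subset O(2)$ finite. They do not change if $\G$ is ignored, so they are extremal by Proposition
\ref{extremal}.

For (2), take a conical neighborhood of $x$ respecting these sets. If $x\in E$, Theorem \ref{palais}
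shows that $W$ is a cone over it. If $x\notin E$, shrink the neighborhood so that $W=O(2)\times_GS$
over it, by the slice theorem. Theorem \ref{palais} for $G$ gives $S=K(\Lambda)$, and so
$W/O(1)=(S^1\times K(\Lambda))/G$.

Finally, if for some $\e>0$ no such $\e$-approximation existed along an infinite subsequence, we could
apply this argument to that subsequence. So the conclusion holds for all large $i$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:bundle} and \ref{cor:boundary}]
If $X$ has no proper extremal subset, then Theorem \ref{main}(1) and the density of free orbits show
that all isotropy groups are trivial. By (2), $f_i$ is a circle bundle.

For Corollary \ref{cor:boundary}, every subsequence has a further subsequence along which the doubles
converge $\Z_2$-equivariantly. The limit has quotient $X$, and hence dimension $n-1$. Apply Theorem
\ref{equiv} and divide by $\Z_2$.
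\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manifold}]
By compatibility, every finite isotropy group of $f_i$ occurs in a model of the sequence. These models
are manifolds by stability, so they have no interval fibers. Hence $W\to M_i$ is an unbranched double
cover outside $f_i^{-1}(E)$.

The extremal set $E$ is nowhere dense. Outside a closed subset of dimension at most $n-3$, the pair
$(X,E)$ is, along $E$, locally $(\R^{n-2}\times[0,1),\R^{n-2}\times\{0\})$ \cite{PP}. There $f_i$ is the
product of $\R^{n-2}$ with the cone on one circle, so the double cover is locally trivial and extends.
It then extends over the remaining set, which has codimension at least three in a manifold.

The action of $SO(2)$ extends continuously to this cover by fixing the added points, since nearby orbits
are small and connected. If the cover is trivial, each component is a copy of $M_i$ whose orbits are the
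fibers of $f_i$.
\end{proof}

\begin{remark}
Let $n=3$. A point fiber over $\Int X$ would have a torus or a Klein bottle as its link, so
$E\subset\partial X$. In a model, a reflection fixing a point of the surface $Z$ acts there as a
half-turn. So a finite isotropy group is either a group of rotations or is generated by one reflection.
Over $\Int X$ this gives the fibered solid tori and the space $B({\rm pt})$ of \cite[Theorem 1.3]{MY1}.
Over $\partial X$ the fibers are points or core circles of M\"obius bands, as in
\cite[Theorem 1.5 and Corollary 1.6]{MY1}.
\end{remark}

\end{document}
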